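\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=2cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}

\title{Clumsy placements of queens}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of queens \emph{dominates} the $n\times n$ chessboard if every square is occupied or attacked. Let $\gamma(Q_n)$ be the smallest size of a dominating set, and let $i(Q_n)$ be the smallest size of a maximal set of non-attacking queens. The known lower bounds for both parameters are $n/2+O(1)$, and it has been conjectured that $\gamma(Q_{4k+1})=2k+1$ for all $k$. This is true for $k\le 32$.

We show that the conjecture fails for all large $k$, and that $1/2$ is not the correct leading constant. More precisely, there is an absolute constant $c>0$ such that for all large $n$,
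$$
\left(\tfrac12+c\right)n\le \gamma(Q_n)\le i(Q_n)\le 0.5094\,n .
$$
The upper bound improves the earlier constant $101/195=0.5179\ldots$ for $\gamma(Q_n)$.
\end{abstract}

\section{Introduction}

A \emph{line} of the $n\times n$ chessboard is a row, a column, or a diagonal of either direction. The \emph{queen's graph} $Q_n$ has the squares as its vertices, two squares being adjacent if they lie on a common line. We write $\gamma(Q_n)$ for its domination number and $i(Q_n)$ for the smallest size of a maximal independent set, so that $\gamma(Q_n)\le i(Q_n)$. The problem of determining these numbers goes back to de Jaenisch \cite{J} in 1862; see also \cite{C} and \cite[Section C18]{G}.

Raghavan and Venkatesan \cite{RV} and Spencer (see \cite{C}) proved that
\begin{equation}\label{e:basic}
\frac{n-1}{2}\le \gamma(Q_n)\le i(Q_n).
\end{equation}
Finozhenok and Weakley \cite{FW} showed that the first inequality is tight only for $n=3$ and $n=11$, which gives $\gamma(Q_n)\ge\lceil n/2\rceil$ for all other $n$. This bound is very accurate on small boards. For every $n\le120$ we have $\gamma(Q_n)\le\lceil n/2\rceil+1$, and the conjecture
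\begin{equation}\label{e:conj}
\gamma(Q_{4k+1})=2k+1
\end{equation}
holds for all $k\le32$; see \"Osterg{\aa}rd and Weakley \cite{OW}. For general $n$, these authors proved $\gamma(Q_n)\le 69n/133+O(1)$ and $i(Q_n)\le 61n/111+O(1)$. Burger and Mynhardt \cite{BM} obtained $\gamma(Q_n)\le101n/195+O(1)$, which is the best asymptotic upper bound we are aware of. To our knowledge, it has remained open whether $\gamma(Q_n)=(1/2+o(1))n$. Our main result gives a negative answer.

\begin{theorem}\label{t:lower}
There is an absolute constant $c>0$ such that $\gamma(Q_n)\ge(1/2+c)n$ for all sufficiently large $n$.
\end{theorem}

\begin{corollary}
The equality \eqref{e:conj} holds for only finitely many $k$.
\end{corollary}

Theorem \ref{t:lower} is proved in Section \ref{s:lower}. Our second result, proved in Section \ref{s:upper}, shows that $c$ is less than $0.01$, even if the queens may not attack each other.

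\begin{theorem}\label{t:upper}
We have
$$
\gamma(Q_n)\le i(Q_n)\le\left(\frac12+\frac{25}{2688}+o(1)\right)n=(0.5093\ldots+o(1))\,n .
$$
\end{theorem}

Our approach comes from the work of Axenovich, Kaufmann, and Yuster \cite{AKY} on \emph{clumsy packings}, that is, maximal packings of minimum size. To find a small maximal packing of subcubes in a hypercube, they first fix a periodic set of edges that meets every subcube. They cover almost all of this set by a matching in an auxiliary hypergraph, which is made nearly regular by adding dummy edges. Any extension of this matching to a maximal packing is then only slightly larger.

If a square is identified with the four lines through it, then $i(Q_n)$ is the size of a clumsy packing. Call a set of lines a \emph{blocker} if every square lies on one of them. The method of \cite{AKY} reduces the task of occupying a periodic blocker to a fractional problem, which asks for a measure in the plane with four prescribed projections. An explicit measure gives Theorem \ref{t:upper}. For Theorem \ref{t:lower} we reverse the reduction. We show that a dominating set of $(1/2+o(1))n$ queens must occupy a periodic blocker of one particular form, and that the fractional problem for this blocker has no solution.

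Several other ingredients come from earlier work. The count in Lemma \ref{l:frame} is the one behind \eqref{e:basic}; it is developed further by Karandikar and Dutta \cite{KD}. Blockers containing every other row and column, and the use of the parallelogram law to restrict them, are standard; see \cite{W,OW}. The closest predecessor of Theorem \ref{t:lower} is \cite{FW}, which deals with exact equality in \eqref{e:basic}. Limit measures of queen placements were used by Simkin \cite{S} for the $n$-queens counting problem.

The proof of Theorem \ref{t:lower} is a compactness argument and gives no explicit value of $c$. We also do not show that $\gamma(Q_n)/n$ converges.

\section{Lower bound}\label{s:lower}

Squares are pairs of integers $(x,y)$ with $|x|,|y|\le n/2$. The square $(x,y)$ lies on column $x$, row $y$, sum diagonal $x+y$, and difference diagonal $x-y$. Statements about densities of measures are understood to hold almost everywhere.

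The proof has four parts. We first show that a certain fractional problem has no solution. We then attach limit densities to a sequence of dominating sets of size $(1/2+o(1))n$. Next we prove that these densities are periodic, and finally we determine them.

\subsection{The fractional obstruction}

\begin{lemma}\label{l:obstruction}
Let $\lambda_1,\lambda_2\ge0$ satisfy $\lambda_1+\lambda_2=2$. There are no measures $\mu_1,\mu_2$ on $[-1,1]^2$ with the following two properties.
\begin{enumerate}
\item[(a)] Under $\mu_i$, both $x+y$ and $x-y$ have density $1/4$ on $[-\lambda_i,\lambda_i]$ and $0$ elsewhere.
\item[(b)] Under the probability measure $\mu_1+\mu_2$, both $x$ and $y$ are uniform on $[-1,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that such measures exist. We regard them as the distribution of a random triple $(x,y,i)$, in which the index $i$ occurs with probability $\lambda_i/2$. Taking expectations in
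\begin{equation}\label{e:par}
(x+y)^2+(x-y)^2=2x^2+2y^2
\end{equation}
gives $\lambda_1^3+\lambda_2^3=4$. Hence $\lambda_1\lambda_2=2/3$ and $\lambda_1^2+\lambda_2^2=8/3$.

Let $M$ and $m$ be the larger and the smaller of $|x+y|$ and $|x-y|$. Then
$$
M=|x|+|y|,\qquad \frac{M+m}{2}=\max(|x|,|y|),\qquad \frac{M-m}{2}=\min(|x|,|y|).
$$
Writing $t_+=\max(t,0)$, we have
\begin{equation}\label{e:threshold}
M\le \frac{\lambda_i}{2}+\Big(|x+y|-\frac{\lambda_i}{2}\Big)_++\Big(|x-y|-\frac{\lambda_i}{2}\Big)_+ ,
\end{equation}
with equality if and only if $m\le\lambda_i/2\le M$. By (b), the left side has expectation $1$. By (a), the right side has expectation
$$
\sum_{i=1}^2\frac{\lambda_i}{2}\Big(\frac{\lambda_i}{2}+\frac{\lambda_i}{8}+\frac{\lambda_i}{8}\Big)=\frac38(\lambda_1^2+\lambda_2^2)=1 .
$$
So equality holds in \eqref{e:threshold} almost surely.

Put $p=M-\lambda_i/2\ge0$ and $p'=\lambda_i/2-m\ge0$. Under $\mu_i$, the densities of $|x+y|$ and $|x-y|$ add up to $1$ on $[0,\lambda_i]$. Therefore each of $p$ and $p'$ has density $1$ on $[0,\lambda_i/2]$ under $\mu_i$. Let $\tau=\min(\lambda_1,\lambda_2)/4>0$. Adding the two classes, we see that each of $p$ and $p'$ has density $2$ on $[0,\tau)$.

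Now consider $z=(p+p')/2=\min(|x|,|y|)$. Since $\max(|x|,|y|)\ge M/2\ge\tau$, the events $|x|<\tau$ and $|y|<\tau$ are disjoint. By (b), $z$ also has density $2$ on $[0,\tau)$. Thus the convex function $\phi(t)=(\tau-t)_+^2$ satisfies
$$
\E\,\phi\Big(\frac{p+p'}{2}\Big)=\E\,\frac{\phi(p)+\phi(p')}{2}.
$$
Equality in the convexity inequality requires $p=p'$ or $p,p'\ge\tau$. Consequently $p=p'$ almost surely on the event $z<\tau$, which has probability $2\tau$. On this event $\max(|x|,|y|)=(M+m)/2=\lambda_i/2$. Hence $x$ or $y$ has an atom, contrary to (b).
\end{proof}

\subsection{Limit densities}

For the rest of this section we assume that Theorem \ref{t:lower} is false. By \eqref{e:basic}, there is then an infinite sequence of values of $n$ with dominating sets of $k=n/2+o(n)$ queens. We pass to subsequences freely.

Let $\mathsf A$ and $\mathsf B$ be the sets of \emph{empty} columns and rows. Let $\mathsf S$ and $\mathsf D$ be the sets of \emph{occupied} sum and difference diagonals. These are sets of integers depending on $n$. Put
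$$
h(x,y)=1_{\mathsf S}(x+y)+1_{\mathsf D}(x-y).
$$
Since the queens dominate the board, $h\ge1$ on $\mathsf A\times\mathsf B$.

\begin{lemma}\label{l:frame}
Each of $\mathsf A,\mathsf B,\mathsf S,\mathsf D$ has size $n/2+o(n)$. Moreover, let $R=[a,a']\times[b,b']$, where $a<a'$ are in $\mathsf A$ and $b<b'$ are in $\mathsf B$, and put $\omega=|\mathsf A\setminus[a,a']|+|\mathsf B\setminus[b,b']|$. Then at most $\omega+o(n)$ occupied diagonals miss $R$. The sum of the nonnegative function $h-1_{\mathsf A\times\mathsf B}$ over the boundary squares of $R$ is at most $2\omega+o(n)$.
\end{lemma}

\begin{proof}
Let $t$ be the number of occupied diagonals that miss $R$. A diagonal contains at most two boundary squares of $R$, so
$$
2(|\mathsf A|+|\mathsf B|-\omega)-4=\sum_{\partial R}1_{\mathsf A\times\mathsf B}\le\sum_{\partial R}h\le2(|\mathsf S|+|\mathsf D|-t).
$$
We also have $|\mathsf A|,|\mathsf B|\ge n-k$ and $|\mathsf S|,|\mathsf D|\le k$. Choosing $R$ with $\omega=0$ gives the first assertion. The other two then follow from the same display.
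\end{proof}

In particular, all but $o(n)$ queens share no line with another queen.

Let $N=n/2$. After passing to a subsequence, for every $q\ge1$ and $r\in\Z_q$ the measure with mass $q/N$ at each point $x/N$, where $x\in\mathsf A$ and $x\equiv r\pmod q$, converges weakly. The limit has a density $A_r$ with values in $[0,1]$. Define $B_r,S_r,D_r$ in the same way. The modulus $q$ will be clear from the context. For $q=1$ we omit the subscript, so that $A=q^{-1}\sum_rA_r$, and each of $A,B,S,D$ has integral $1$.

We may also assume that the uniform distribution on the queens, scaled by $1/N$, converges to a probability measure $\mu$. Under $\mu$, the variables $x$ and $y$ have densities $1-A$ and $1-B$ on $[-1,1]$, while $x+y$ and $x-y$ have densities $S$ and $D$.

Let $[a^-,a^+]$ and $[b^-,b^+]$ be the smallest intervals supporting $A$ and $B$. We call their product the \emph{frame}. For a given $q$, let $P^+$ be the set of $r\in\Z_q$ such that $a^+$ is in the support of $A_r$. Define $P^-$ using $a^-$, and define $R^\pm$ using $b^\pm$ and the densities $B_r$. These four sets are non-empty.

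Our assumptions are invariant under the symmetries of the board. Thus every statement about the right side of the frame has an analogue for each of the other three sides.

\begin{lemma}\label{l:side}
The densities $S$ and $D$ vanish on diagonals that miss the frame. Furthermore, fix $q$, $r\in P^+$, and $j\in\Z_q$, and put
$$
F(y)=S_{r+j}(a^++y),\qquad G(y)=D_{r-j}(a^+-y).
$$
Then the following statements hold on $[b^-,b^+]$.
\begin{enumerate}
\item[(a)] $F+G=B_j$.
\item[(b)] There are arbitrarily small $t>0$ such that $F(y-t)+G(y+t)\ge F(y)+G(y)$.
\item[(c)] $F-G$ is nonincreasing.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose rectangles as in Lemma \ref{l:frame} that converge to the frame after scaling, and whose right sides are congruent to $r$ modulo $q$. For these rectangles $\omega=o(n)$. The first assertion and (a) follow by taking weak limits in Lemma \ref{l:frame}.

The support of $A_r$ has no isolated points, so it contains $a^+-t$ for arbitrarily small $t>0$. For such a $t$, choose $a=a(n)\in\mathsf A$ with $a\equiv r\pmod q$ and $a/N\to a^+-t$. The weak limit of the inequality $h(a,y)\ge1_{\mathsf B}(y)$ on the class $y\equiv j$ is (b).

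Finally, subtract $F(y)+G(y)$ in (b), divide by $t$, and let $t\to0$. This gives $G'-F'\ge0$ in the sense of distributions, which is (c).
\end{proof}

\subsection{Periodicity}

Our next goal is to find a modulus for which all densities take only the values $0$ and $1$. Observe that if a density has this property on some interval for one modulus, then the corresponding densities have it for every multiple of that modulus.

Call the end $a^+$ \emph{thick} if there is $\alpha>0$ such that every neighborhood of $a^+$ contains an interval on which the average of $A$ is at least $\alpha$. Thickness of $a^-$, $b^+$, and $b^-$ is defined in the same way.

\begin{lemma}\label{l:thick}
At least one of $b^-$ and $b^+$ is thick.
\end{lemma}

\begin{proof}
Apply Lemma \ref{l:side} with $q=1$. If the nonincreasing function $F-G$ is not zero, then $|F-G|$ is bounded away from zero near one end of $[b^-,b^+]$. The same then holds for $B=F+G$.

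Otherwise $F=G=B/2$ on this interval. By (b), there are arbitrarily small $t>0$ such that $B(y-t)+B(y+t)\ge2B(y)$ on $[b^-+t,b^+-t]$. Dividing by $t^2$ and letting $t\to0$ gives $B''\ge0$ in the sense of distributions, so $B$ is convex. Choose an interior point $y_0$ with $B(y_0)>0$. Then $B\ge B(y_0)$ on one of the two sides of $y_0$.
\end{proof}

Write $e(t)=\exp(2\pi it)$, and let $\|t\|$ be the distance from $t$ to the nearest integer. We shall use the Erd\H{o}s--Tur\'an inequality \cite[Chapter 2]{KN}. It states that for real numbers $t_1,\ldots,t_M$ and every integer $H\ge1$, the proportion of the points $e(t_i)$ in an arc differs from the normalized length of that arc by at most an absolute constant times
$$
\frac1H+\sum_{\ell=1}^H\frac1{\ell M}\Big|\sum_{i=1}^Me(\ell t_i)\Big| .
$$

\begin{lemma}\label{l:fourier}
Suppose that $a^+$ is thick. Then there is a modulus $q$ for which every $B_j$ is $\{0,1\}$-valued, and every $S_u$ and $D_v$ is $\{0,1\}$-valued on the diagonals that meet the right side of the frame.
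\end{lemma}

\begin{proof}
Let $f$ be the indicator of $\mathsf S\cap N[a^++b^-,a^++b^+]$, and let $g$ be the indicator of $\mathsf D\cap N[a^+-b^+,a^+-b^-]$. Let $\alpha$ be as in the definition of thickness. The implied constants below depend only on $\alpha$.

Fix a small $\eta>0$. For large $n$ there is an interval $I$ of $M$ integers, all within $\eta N$ of $a^+N$, such that $|\mathsf A\cap I|\ge\alpha M/2$ and $M/N$ is bounded below in terms of $\eta$. We claim that every $a\in\mathsf A\cap I$ satisfies
\begin{equation}\label{e:l2}
\sum_{y\in\Z}|f(a+y)+g(a-y)-1_{\mathsf B}(y)|^2=O(\eta n).
\end{equation}
The values of $y$ within $2\eta N$ of $b^\pm N$ contribute $O(\eta n)$, and the values farther out contribute $o(n)$. For the remaining values, $f(a+y)+g(a-y)=h(a,y)$. Their contribution is bounded by Lemma \ref{l:frame}, applied to a rectangle with right side $a$ whose other sides converge to those of the frame.

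Let $\hat f(\xi)=\sum_xf(x)e(-x\xi)$. By Parseval's identity, \eqref{e:l2} becomes
\begin{equation}\label{e:parseval}
\int_0^1\big|\hat f(\xi)\,e(a\xi)^2-\widehat{1_{\mathsf B}}(\xi)\,e(a\xi)+\hat g(-\xi)\big|^2\,d\xi=O(\eta n).
\end{equation}
Call $\xi$ \emph{minor} if $\|\ell\xi\|\ge H/M$ for all $1\le\ell\le H$. In this case $|\sum_{a\in I}e(\ell a\xi)|\le M/(2H)$ for these $\ell$. By the Erd\H{o}s--Tur\'an inequality, we can choose $H$ and $\theta>0$, depending only on $\alpha$, with the following property. For every minor $\xi$, a disc of radius $\theta$ in the complex plane contains $e(a\xi)$ for at most $\alpha M/8$ values $a\in I$.

If $\hat f(\xi)\ne0$, the expression inside the absolute value in \eqref{e:parseval} factors as
$$
\hat f(\xi)\,(e(a\xi)-z_1)(e(a\xi)-z_2),
$$
where $z_1$ and $z_2$ do not depend on $a$. For minor $\xi$, its absolute value is therefore at least $\theta^2|\hat f(\xi)|$ for at least half of the elements $a\in\mathsf A\cap I$. Averaging \eqref{e:parseval} over $\mathsf A\cap I$ gives
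$$
\int_{\xi\text{ minor}}|\hat f(\xi)|^2\,d\xi=O(\eta n).
$$

Set $q=H!$, which does not depend on $\eta$. Every $\xi$ that is not minor satisfies $\|q\xi\|\le qH/M$. So, if $\varepsilon>0$ is small enough in terms of $\eta$, then $|e(qm\xi)-1|^2\le\eta$ for all such $\xi$ and all integers $0\le m<\varepsilon N$. Since $f$ is $\{0,1\}$-valued, for these $m$ we obtain
$$
\sum_x|f(x+qm)-f(x)|=\int_0^1|e(qm\xi)-1|^2\,|\hat f(\xi)|^2\,d\xi=O(\eta n).
$$
Let $\bar f(x)$ be the average of $f(x+qm)$ over these $m$. Then $\sum_x\bar f(1-\bar f)\le\sum_x|f-\bar f|=O(\eta n)$.

Let $\sigma_u$ be the restriction of $S_u$ to $[a^++b^-,a^++b^+]$, extended by zero. If $x\equiv u\pmod q$ and $x/N\to t$, then $\bar f(x)$ tends to the average $\bar\sigma_u(t)$ of $\sigma_u$ over $[t,t+q\varepsilon]$. Hence $\int\bar\sigma_u(1-\bar\sigma_u)=O(\eta)$. Letting first $\varepsilon\to0$ and then $\eta\to0$ shows that $\int\sigma_u(1-\sigma_u)=0$, as required.

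The assertion about $D_v$ follows by reflecting $y$. The assertion about $B_j$ then follows from Lemma \ref{l:side}(a).
\end{proof}

\begin{lemma}\label{l:periodic}
There is a multiple $q$ of $4$ for which all the densities $A_r,B_r,S_r,D_r$ are $\{0,1\}$-valued.
\end{lemma}

\begin{proof}
Apply Lemma \ref{l:fourier} at the thick end provided by Lemma \ref{l:thick}. For some modulus $q_0$, all $A_r$ are then $\{0,1\}$-valued, so $A\ge1/q_0$ wherever $A>0$. By the Lebesgue density theorem, both $a^-$ and $a^+$ are thick. Repeating the argument from $a^+$ shows that both $b^-$ and $b^+$ are thick. Now apply Lemma \ref{l:fourier} to all four sides, and take a common multiple of $4$ and the four moduli. By Lemma \ref{l:side}, $S$ and $D$ vanish on the diagonals that meet none of the sides.
\end{proof}

\subsection{The shape of the blocker}

From now on $q$ is the modulus given by Lemma \ref{l:periodic}.

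\begin{lemma}\label{l:intervals}
The frame is a square. Each $S_u$ and each $D_v$ is either zero, or the indicator of an interval whose interior contains the diagonal through the center of the frame.
\end{lemma}

\begin{proof}
The functions $F$ and $G$ in Lemma \ref{l:side} are now $\{0,1\}$-valued, and $F+G\le1$ on $[b^-,b^+]$. Thus $F=(F-G)_+$ is nonincreasing there. It follows that every $S_u$ is nonincreasing on $[a^++b^-,\infty)$. In the same way, the top side shows that $S_u$ is nonincreasing on $[a^-+b^+,\infty)$. The other two sides show that it is nondecreasing on $(-\infty,a^-+b^+]$ and on $(-\infty,a^++b^-]$.

Suppose that the frame is not a square. By symmetry, assume that its width exceeds its height. Then $J=[a^-+b^+,a^++b^-]$ has positive length, and $S$ is constant and maximal on $J$. Integrate Lemma \ref{l:side}(a), with modulus $1$, along each side. The two horizontal sides give $2\int A=2$, and the two vertical sides give $2\int B=2$. A diagonal through the interior of the frame meets either one side of each kind or both horizontal sides. The sum diagonals in $J$ are of the second type, so $\int_JS=0$. Hence $S=0$, contradicting $\int S=1$.

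So the frame is a square, and $S_u$ is zero or the indicator of an interval containing $s_0=a^++b^-$. Suppose that $S_u=1$ on $(s_0,s_0+\delta)$. Choose $r\in P^+$ and $j=u-r$ in Lemma \ref{l:side}. Then $F=1$ and $G=0$ on $(b^-,b^-+\delta)$. Part (b), with $t<\delta/2$ and $y\in(b^-,b^-+t)$, shows that $S_u=1$ on $(s_0-t,s_0)$. By symmetry, an interval extending to the left of $s_0$ also extends to its right. The statement about $D_v$ follows by reflection.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lower}]
Translate and dilate the real coordinates so that the frame becomes $[-1,1]^2$. The residues and the values of the densities are left unchanged. We identify each density with the set on which it equals $1$, and write
$$
S_u=[-s_u^-,s_u^+],\qquad D_v=[-d_v^-,d_v^+].
$$
By Lemma \ref{l:intervals}, $s_u^+$ and $s_u^-$ are both positive or both zero, and likewise for $d_v^\pm$. Let $U$ and $V$ be the sets of residues $u$ and $v$ for which they are positive. Both sets are non-empty. Lemma \ref{l:side}(a) for the four sides now gives the following partitions, up to null sets:
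\begin{align}
B_j&=[-1,s^+_{r+j}-1]\sqcup[1-d^+_{r-j},1] &&(r\in P^+),\label{e:right}\\
B_j&=[-1,d^-_{r-j}-1]\sqcup[1-s^-_{r+j},1] &&(r\in P^-),\label{e:left}\\
A_r&=[-1,s^+_{r+j}-1]\sqcup[1-d^-_{r-j},1] &&(j\in R^+),\label{e:top}\\
A_r&=[-1,d^+_{r-j}-1]\sqcup[1-s^-_{r+j},1] &&(j\in R^-).\label{e:bottom}
\end{align}
For $u\in U$, equation \eqref{e:right} gives $u-P^+\subseteq R^-$, and \eqref{e:bottom} gives $u-R^-\subseteq P^+$. Arguing in the same way at the two upper corners, we obtain
\begin{equation}\label{e:corners}
R^-=u-P^+,\qquad R^+=P^+-v,\qquad P^-=u-R^+\qquad(u\in U,\ v\in V).
\end{equation}

Let $\kappa$, a divisor of $q$, be the least positive period of $P^+$. By \eqref{e:corners}, $P^+$ is invariant under the difference of any two elements of $U$, and of any two elements of $V$. So each of $U$ and $V$ lies in a single class modulo $\kappa$. Consequently $2x=(x+y)+(x-y)$ has the same residue modulo $\kappa$ for all but $o(n)$ queens. The queens occupy $n/2+o(n)$ columns, so $\kappa/\gcd(\kappa,2)\le2$. This leaves three cases.

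\medskip
\noindent\emph{Case $\kappa=4$.} Up to $o(n)$ exceptions, the occupied columns form one parity class of the board, and the empty columns form the other. Then $P^+$ has period $2$, a contradiction.

\medskip
\noindent\emph{Case $\kappa=1$.} By \eqref{e:corners}, we have $P^\pm=R^\pm=\Z_q$.

Suppose first that $B_j=[-1,1]$ for all $j$. Since $\int A=\int B$, also $A_r=[-1,1]$ for all $r$. Thus $|x|,|y|\ge1$ almost surely under $\mu$. On the other hand, both diagonals of a queen meet the frame almost surely, so $|x|+|y|\le2$. Hence $\mu$ is supported on four points. This is impossible because its projections have densities.

So some $B_j$ omits an interval $(\lambda-1,1-\lambda')$ of positive length, and contains the rest of $[-1,1]$. Letting $r$ range over $\Z_q$ in \eqref{e:right} and \eqref{e:left}, we find that $s_u^+=d_v^-=\lambda$ and $s_u^-=d_v^+=\lambda'$ for all $u$ and $v$. Comparing the total lengths in \eqref{e:top} and \eqref{e:bottom} gives $\lambda=\lambda'$, and so $\lambda<1$. Therefore $x+y$ and $x-y$ are uniform on $[-\lambda,\lambda]$ under $\mu$, and $\mu$ is supported inside the frame. By \eqref{e:right} and \eqref{e:top}, the occupied rows and columns have density $1$ on $[\lambda-1,1-\lambda]$ and $0$ elsewhere. The numbers of occupied columns and of occupied sum diagonals agree up to $o(n)$, so $\lambda=1/2$. Now $x$, $y$, $x+y$, and $x-y$ are all uniform on $[-1/2,1/2]$, which contradicts \eqref{e:par}.

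\medskip
\noindent\emph{Case $\kappa=2$.} Since $x+y\equiv x-y\pmod2$, all elements of $U\cup V$ have the same parity. By \eqref{e:right}, the residues $j$ with $B_j\ne0$ all have one parity. By \eqref{e:top}, the same holds for the residues $r$ with $A_r\ne0$. As $\mathsf A$ and $\mathsf B$ have size $n/2+o(n)$, each of them fills a parity class of the board up to $o(n)$ exceptions. In particular the frame is the whole board, and our change of real coordinates was the identity.

Shifting the integer coordinates by at most one, we may assume that the empty rows and columns are the odd ones, apart from $o(n)$ exceptions. Then each of $P^\pm$ and $R^\pm$ consists of all odd residues. If $u$ and $v$ are even and $u+v\equiv2\pmod4$, then $u=r+j$ and $v=r-j$ for some odd $r$ and $j$. For such $u$ and $v$, equations \eqref{e:right}--\eqref{e:bottom} give
$$
s_u^++d_v^+=s_u^-+d_v^-=s_u^++d_v^-=s_u^-+d_v^+=2 .
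$$
It follows that $s_u^+=s_u^-$ and $d_v^+=d_v^-$, and that these numbers depend only on the residues modulo $4$. Denoting them by $s_0,s_2,d_0,d_2$, we have $s_0+d_2=s_2+d_0=2$.

All but $o(n)$ queens have both coordinates even, and hence satisfy $x+y\equiv x-y\pmod4$. Counting the queens in each of the two classes gives $s_0=d_0$ and $s_2=d_2$. Pass to a subsequence along which both classes have limit measures, so that $\mu=\mu_1+\mu_2$. These measures satisfy (a) and (b) of Lemma \ref{l:obstruction} with $\lambda_1=s_0$ and $\lambda_2=s_2$. This contradiction completes the proof.
\end{proof}

\section{Upper bound}\label{s:upper}

\subsection{From fractional to maximal placements}

Given nonnegative weights on the edges of a hypergraph, the \emph{load} of a set of vertices is the total weight of the edges containing it. We use the theorem of Frankl, R\"odl, and Pippenger in the form given by Kahn \cite{K}. For every $r$ and every $\varepsilon>0$ there is $\delta>0$ with the following property. If the edges of an $r$-uniform hypergraph carry nonnegative weights of total $W$, every vertex has load at most $1$, and every pair of vertices has load at most $\delta$, then there is a matching with at least $(1-\varepsilon)W$ edges.

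The next lemma adapts the argument of \cite{AKY} to the chessboard. The load of a line is the total weight of its squares.

\begin{lemma}\label{l:transfer}
Let $\cL$ be a blocker. Suppose that the squares have nonnegative weights, each of size $O(1/n)$, with total $W=\Theta(n)$. Suppose also that every line has load at most $1$, and that all but $o(n)$ lines of $\cL$ have load $1-o(1)$. Then $i(Q_n)\le W+o(n)$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the sum of $1-\mathrm{load}(\ell)$ over all lines $\ell\notin\cL$. Take disjoint sets $T$ and $Z$ of new vertices, with $|T|=\lceil W\rceil$ and $|Z|=4\lceil\Delta+\sqrt n\rceil$. We define a weighted $5$-uniform hypergraph on the lines together with $T\cup Z$. It has two kinds of edges.
\begin{itemize}
\item A \emph{real} edge consists of the four lines through a square and one element of $T$. The weight of the square is divided equally among its real edges.
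\item A \emph{dummy} edge consists of a line $\ell\notin\cL$ and four elements of $Z$. The weight $1-\mathrm{load}(\ell)$ is divided equally among the dummy edges containing $\ell$.
\end{itemize}
There are $\Theta(n)$ vertices. All of them have load at most $1$, and all but $o(n)$ have load $1-o(1)$. Two lines share at most one square, so every pair of vertices has load $o(1)$. Hence some matching covers all but $o(n)$ vertices.

The real edges of this matching give at most $|T|$ non-attacking queens. No dummy edge contains a line of $\cL$, so these queens occupy all but $o(n)$ lines of $\cL$. Extend them greedily to a maximal non-attacking set. Every added queen lies on a line of $\cL$, and that line was previously empty. Thus only $o(n)$ queens are added.
\end{proof}

\subsection{A fractional placement}

\begin{proof}[Proof of Theorem \ref{t:upper}]
Let $\cL$ consist of the following lines:
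\begin{itemize}
\item all even rows and columns;
\item the diagonals of both directions with index $t\equiv0\pmod4$ and $|t|\le\frac{133}{8}\cdot\frac n{21}$;
\item the diagonals of both directions with index $t\equiv2\pmod4$ and $|t|\le\frac{35}{8}\cdot\frac n{21}$.
\end{itemize}
If $x$ and $y$ are odd, then one of $x+y$ and $x-y$ is $0$ modulo $4$, and the other is $2$ modulo $4$. Moreover, $|x+y|+|x-y|\le n$ and $133/8+35/8=21$. So $\cL$ is a blocker.

We first construct four measures on $\Omega=[-21/2,21/2]^2$. An entry $(a,b)^w$ of Table \ref{tab} stands for the following measure. For each of the eight points $(\pm a,\pm b)$ and $(\pm b,\pm a)$, counted with multiplicity, spread mass $w/32$ uniformly over the axis-parallel unit square centered at that point. Let $\nu_0$ and $\nu_2$ be the sums of the entries in the two parts of the table.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
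\begin{tabular}{c|lllllll}
\hline
$\nu_0$ & $(8,0)^2$ & $(5,4)^2$ & $(6,3)^3$ & $(8,1)^3$ & $(5,5)^3$ & $(8,2)^1$ & $(9,1)^4$\\
 & $(7,4)^4$ & $(8,3)^2$ & $(9,2)^2$ & $(6,6)^1$ & $(7,5)^2$ & $(8,4)^3$ & $(9,3)^2$\\
 & $(7,6)^3$ & $(9,4)^2$ & $(10,3)^3$ & $(8,6)^2$ & $(9,5)^1$ & $(10,4)^5$ & \\
 & $(8,7)^3$ & $(9,6)^1$ & $(10,5)^4$ & $(9,7)^4$ & $(10,6)^4$ & & \\
\hline
$\nu_2$ & $(1,0)^2$ & $(2,0)^2$ & $(3,0)^2$ & $(2,1)^3$ & $(3,1)^4$ & $(2,2)^4$ & $(6,5)^1$\\
\hline
\end{tabular}
\caption{The measures $\nu_0$ and $\nu_2$. The exponent of an entry is its weight.}
\label{tab}
\end{table}

The table has the following properties. In each of them, an entry is counted twice if the number in question occurs in it twice.
\begin{itemize}
\item In the whole table, each of $1,\ldots,10$ occurs as $a$ or $b$ with total weight $16$, and $0$ occurs with total weight $8$.
\item In $\nu_0$, each of $1,\ldots,16$ occurs as $a+b$ or $a-b$ with total weight $8$, and $0$ occurs with total weight $4$.
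\item In $\nu_2$, the numbers $0,1,2,3,4,11$ occur as $a+b$ or $a-b$ with total weights $4,8,8,7,8,1$, respectively.
\end{itemize}
No other numbers occur. It follows that $x$ and $y$ both have density $1$ on $[-21/2,21/2]$ under $\nu_0+\nu_2$.

A unit square has triangular projections of half-width $1$ in the two diagonal directions. So, under $\nu_i$, both $x+y$ and $x-y$ have density $v_i/2$, where $v_i$ is even and is linear between consecutive integers. Its nonzero values at nonnegative integers are
$$
v_0(0)=\cdots=v_0(16)=1,\qquad v_2(0)=v_2(1)=v_2(2)=v_2(4)=1,\qquad v_2(3)=\tfrac78,\qquad v_2(11)=\tfrac18 .
$$

Let $g_0=1-v_0$ on $[-133/8,133/8]$ and $g_2=1-v_2$ on $[-35/8,35/8]$, and let both functions vanish elsewhere. Then
$$
\int g_0=\Big(\frac58\Big)^2=\frac{25}{64},\qquad \int g_2=\frac14+\Big(\frac38\Big)^2=\frac{25}{64},\qquad \max g_2=\frac38 .
$$
Let $\nu'$ be the measure of mass $25/128$ that is a product in the coordinates $x+y$ and $x-y$, with marginal densities $g_0/2$ and $g_2/2$. Define $\nu''$ in the same way, with the two diagonal directions interchanged. Both measures are supported where $|x+y|+|x-y|\le21$, that is, on $\Omega$. Each of $x$ and $y$ is half the sum or difference of the two diagonal coordinates. Its density under $\nu'$, and under $\nu''$, is therefore at most $2\max(g_2/2)=3/8$.

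We now transfer these measures to the board. Assign to $\nu_0,\nu_2,\nu',\nu''$ the squares for which $(x+y,x-y)$ is congruent modulo $4$ to $(0,0),(2,2),(0,2),(2,0)$, respectively. In the first two classes both coordinates are even, and in the last two both are odd. If a measure has density $\rho$, give each square $(x,y)$ of its class the weight
$$
\frac{84}{n}\,\rho\Big(\frac{21x}{n},\frac{21y}{n}\Big).
$$
All other squares get weight zero.

The densities are bounded and piecewise polynomial, and their discontinuities lie on finitely many horizontal, vertical, or diagonal lines. Set the weights to zero on the $O(1)$ board lines that correspond to these discontinuities. The squares of one class are spaced $4$ apart along a row or column. Along a diagonal, their $x$-coordinates are spaced $2$ apart. Comparing sums with integrals, we find that the remaining lines have the following loads, up to an error $O(1/n)$:
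\begin{itemize}
\item an even row or column has load $1$;
\item an odd row or column has load at most $3/4$;
\item a diagonal with index $t\equiv i\pmod4$, where $i\in\{0,2\}$, has load $(v_i+g_i)(21t/n)$, which is at most $1$ and equals $1$ if the diagonal is in $\cL$;
\item a diagonal with odd index has load $0$.
\end{itemize}
After multiplying all weights by a factor $1-O(1/n)$, the hypotheses of Lemma \ref{l:transfer} hold. The four measures have total mass $21+25/64$, and each class is a coset of a lattice of index $8$ in $\Z^2$. Hence the total weight is
$$
W=\frac{84}{n}\cdot\frac18\Big(\frac n{21}\Big)^2\Big(21+\frac{25}{64}\Big)+O(1)=\Big(\frac12+\frac{25}{2688}\Big)n+O(1),
$$
and the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKY} M. Axenovich, A. Kaufmann, and R. Yuster. Clumsy packings of graphs. arXiv:1807.05041, 2018.

\bibitem{BM} A. P. Burger and C. M. Mynhardt. An improved upper bound for queens domination numbers. \emph{Discrete Math.}, 266:119--131, 2003.

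\bibitem{C} E. J. Cockayne. Chessboard domination problems. \emph{Discrete Math.}, 86:13--20, 1990.

\bibitem{J} C. F. de Jaenisch. \emph{Trait\'e des applications de l'analyse math\'ematique au jeu des \'echecs}. St.~Petersburg, 1862.

\bibitem{FW} D. Finozhenok and W. D. Weakley. An improved lower bound for domination numbers of the queen's graph. \emph{Australas. J. Combin.}, 37:295--300, 2007.

\bibitem{G} R. K. Guy. \emph{Unsolved Problems in Number Theory}. Springer, third edition, 2004.

\bibitem{K} J. Kahn. A linear programming perspective on the Frankl--R\"odl--Pippenger theorem. \emph{Random Structures Algorithms}, 8:149--157, 1996.

\bibitem{KD} A. Karandikar and A. Dutta. Improved lower bounds for Queen's Domination via an exactly-solvable relaxation. arXiv preprint, 2023.

\bibitem{KN} L. Kuipers and H. Niederreiter. \emph{Uniform Distribution of Sequences}. Wiley, 1974.

\bibitem{OW} P. R. J. \"Osterg{\aa}rd and W. D. Weakley. Values of domination numbers of the queen's graph. \emph{Electron. J. Combin.}, 8:R29, 2001.

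\bibitem{RV} V. Raghavan and S. M. Venkatesan. On bounds for a board covering problem. \emph{Inform. Process. Lett.}, 25:281--284, 1987.

\bibitem{S} M. Simkin. The number of $n$-queens configurations. \emph{Adv. Math.}, 427:109127, 2023.

\bibitem{W} W. D. Weakley. Upper bounds for domination numbers of the queen's graph. \emph{Discrete Math.}, 242:229--243, 2002.

\end{thebibliography}

\end{document}
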